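# A short proof of the Dyda–Kulczycki spectral gap estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyda and Kulczycki proved a lower bound for the spectral gap of the symmetric $\alpha$-stable process in a convex planar domain with two axes of symmetry. We give a short elementary proof, with a better constant. We cut the domain into equal slabs and compare $L^1$ norms on neighbouring slabs. This removes the need for a Harnack inequality and for any analysis of the ends of the domain. A final section derives their sharp estimates for rectangles.

## 1. Introduction

Let $0<\alpha<2$. Throughout, $D\subset\mathbb R^2$ is a bounded convex domain, symmetric with respect to both coordinate axes. Let $[-a,a]\times[-b,b]$, with $a\ge b$, be the smallest axis-parallel rectangle containing $D$. Let $\lambda_1<\lambda_2$ be the first two eigenvalues of $(-\Delta)^{\alpha/2}$ in $D$ with zero exterior condition, that is, of the symmetric $\alpha$-stable process killed on leaving $D$. Put

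$$
\gamma=\frac{2}{\mathcal A}\,(\lambda_2-\lambda_1),\qquad 
\mathcal A=\mathcal A_{2,-\alpha}=\frac{2^\alpha\,\Gamma(1+\alpha/2)}{\pi\,|\Gamma(-\alpha/2)|}.
$$

**Theorem 1.** *For every $\alpha\in(0,2)$,*
$$
\gamma\ \ge\ \frac{\alpha}{11000}\,\frac{b^{2-\alpha}}{a^2}.
$$

The main theorem of Dyda and Kulczycki [6, Theorem 1.4] is this inequality with $\alpha/11000$ replaced by
$$
C(\alpha)=10^{-9}\,3^{\alpha-4}\,2^{-2\alpha-1}(4+B)^{-2},\qquad 
B=\frac{12\,\Gamma(2/\alpha)}{\alpha(2-\alpha)(1-2^{-\alpha})^{2/\alpha}} .
$$
We have $3^{\alpha-4}2^{-2\alpha-1}\le 1/162$ and $(4+B)^2\ge16B\ge80/\alpha$. Hence $C(\alpha)\le10^{-9}\alpha/12960$, and Theorem 1 contains their theorem with a constant more than $10^9$ times larger.

### Previous results

Bañuelos and Kulczycki [2] treated $\alpha=1$ through the mixed Steklov problem and obtained $\lambda_2-\lambda_1\ge10^{-7}b/a^2$. In this case Theorem 1 gives $7\cdot10^{-6}\,b/a^2$.

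The proof for all $\alpha$ in [6] starts from a ground state formula for the gap and from the unimodality of the first eigenfunction $\varphi$. It then establishes an explicit Harnack inequality for $\varphi$, using the potential theory of fractional Schrödinger operators and the Green function and Poisson kernel of a ball. Finally it applies a discrete weighted Poincaré inequality to three nested partitions adapted to the narrowing ends of $D$. The same paper finds the exact order of the gap for rectangles.

Kwaśnicki [9] gave a short proof of a gap bound for arbitrary bounded open sets. In our setting it has the smaller order $b^2/a^{2+\alpha}$.

Recently R. Chen [5] determined the exact asymptotics of the smallest gap among all thin planar convex domains, without any symmetry. Together with [9], this gives the sharp order of the lower bound for planar convex domains. The proof uses Mosco convergence of rescaled forms and a compactness argument by contradiction. It does not give an explicit constant valid for every aspect ratio.

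### What is new

Our contribution is the proof, together with its explicit constants. In [6], the quotient $\varphi_2/\varphi$ is averaged against $\varphi^2\,dx$, whereas the energy carries the weight $\varphi(x)\varphi(y)$. The Harnack inequality and the adapted partitions serve to pass from one weight to the other.

We average against $\varphi\,dx$ instead. The Cauchy–Schwarz inequality then directly controls the $L^1$ norms on slabs of a suitable combination $v$ of the first two eigenfunctions. We return from $L^1$ to $L^2$ only once, by applying Plancherel's theorem to $v$, as in Nash's inequality [10].

The two lemmas of Section 2 are known, and we include their proofs. Theorem 1 is proved in Section 3. Section 4 is a supplement and is not needed for Theorem 1. No result of [5], [6] or [9] is assumed.

## 2. Preliminaries

We use only the basic description of the eigenvalue problem (see [1, 7]). With the unitary Fourier transform, its quadratic form is
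$$
\mathcal E(u)=\int_{\mathbb R^2}|\xi|^\alpha|\hat u(\xi)|^2\,d\xi
=\frac{\mathcal A}{2}\iint_{\mathbb R^2\times\mathbb R^2}\frac{(u(x)-u(y))^2}{|x-y|^{2+\alpha}}\,dx\,dy .
$$
The form domain $\mathcal H$ consists of the functions $u\in L^2(\mathbb R^2)$ that vanish outside $D$ and have $\mathcal E(u)<\infty$. The eigenvalues obey the min–max principle. The eigenfunctions are bounded and continuous in $D$, and we take them real and orthonormal. The first eigenvalue is simple, and $\varphi=\varphi_1$ is positive in $D$.

Since $\lambda_k(tD)=t^{-\alpha}\lambda_k(D)$, **we assume in all proofs that $b=1\le a$.**

The first lemma is the easy half of the ground state representation; compare [6, Theorem 1.1] and [8].

**Lemma 1.** *For any constant $c$, the function $f=\varphi_2/\varphi-c$ satisfies*
$$
\iint_{D\times D}\frac{(f(x)-f(y))^2}{|x-y|^{2+\alpha}}\,\varphi(x)\varphi(y)\,dx\,dy\le\gamma .
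$$

*Proof.* For real $s,t$ and positive $p,q$,
$$
pq\Big(\frac sp-\frac tq\Big)^2=(s-t)^2-(p-q)\Big(\frac{s^2}p-\frac{t^2}q\Big).
$$
Take $s=\varphi_2(x)$, $t=\varphi_2(y)$, $p=\varphi(x)+\varepsilon$, $q=\varphi(y)+\varepsilon$, and integrate against $\frac{\mathcal A}2|x-y|^{-2-\alpha}\,dx\,dy$. Since $\varphi_2$ is bounded, $\varphi_2^2/(\varphi+\varepsilon)$ is a Lipschitz function of $(\varphi_2,\varphi)$ and belongs to $\mathcal H$. The right side therefore integrates to
$$
\mathcal E(\varphi_2)-\mathcal E\Big(\varphi,\frac{\varphi_2^2}{\varphi+\varepsilon}\Big)
=\lambda_2-\lambda_1\int_D\frac{\varphi\,\varphi_2^2}{\varphi+\varepsilon}.
$$
This tends to $\lambda_2-\lambda_1$ as $\varepsilon\downarrow0$. Apply Fatou's lemma on the left side. ∎

The second lemma is the unimodality of $\varphi$ from [2]. We prove it by the standard two-point rearrangement; compare [4].

**Lemma 2.** *Let $s>0$ and $x^*=(2s-x_1,x_2)$. Then $\varphi(x^*)\le\varphi(x)$ whenever $x_1<s$.*

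*Proof.* For $x_1<s$ define
$$
\tilde\varphi(x)=\max\{\varphi(x),\varphi(x^*)\},\qquad \tilde\varphi(x^*)=\min\{\varphi(x),\varphi(x^*)\}.
$$
Then $\|\tilde\varphi\|_2=1$. Since $|x_1|\le x_1^*$, symmetry and convexity show that $x^*\in D$ implies $x\in D$. So $\tilde\varphi$ vanishes outside $D$.

Let $x_1,y_1<s$. Put $J=|x-y|^{-2-\alpha}$ and $J^*=|x-y^*|^{-2-\alpha}$, so that $J\ge J^*$. Let $p,p^*,q,q^*$ be the values of $\varphi$ at $x,x^*,y,y^*$. The four pairs in $\{x,x^*\}\times\{y,y^*\}$ contribute
$$
(J+J^*)(p^2+p^{*2}+q^2+q^{*2})-2J^*(p+p^*)(q+q^*)-2(J-J^*)(pq+p^*q^*)
$$
to the double integral defining $\mathcal E(\varphi)$. Passing to $\tilde\varphi$ leaves the first two terms unchanged and does not decrease $pq+p^*q^*$. Hence $\mathcal E(\tilde\varphi)\le\lambda_1$. Since $\lambda_1$ is simple, $\tilde\varphi=\varphi$. ∎

## 3. Proof of Theorem 1

Cut $D$ into the slabs
$$
D_k=\{x\in D:\ |x_1-k|<\tfrac12\},\qquad k\in\mathbb Z.
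$$
They are nonempty exactly for $|k|\le n$, where $1\le n<a+\frac12$. Choose the constant $c$ so that
$$
v=\varphi_2-c\varphi\qquad\text{satisfies}\qquad\int_{D_0}v=0 .
$$
Put $f=v/\varphi$ and
$$
m_k=\int_{D_k}\varphi,\qquad v_k=\int_{D_k}|v|,\qquad 
E_{j,k}=\iint_{D_j\times D_k}(f(x)-f(y))^2\varphi(x)\varphi(y)\,dx\,dy .
$$
Lemma 2 with $s=k+\frac12$ gives $m_0\ge m_1\ge m_2\ge\cdots$. We estimate $\sum_k v_k^2$ from above and from below.

### Step 1: the upper bound

By the Cauchy–Schwarz inequality,
$$
\iint_{D_j\times D_k}|\varphi(x)v(y)-v(x)\varphi(y)|\,dx\,dy\le\sqrt{m_jm_kE_{j,k}} .
$$
By the triangle inequality, the left side is at least $m_jv_k-m_kv_j$. For $j=k=0$ it is at least $m_0v_0$: move the $x$-integral inside the absolute value and use $\int_{D_0}v=0$. Dividing by $m_j$ and using $m_k\le m_j$, we obtain
$$
v_0\le\sqrt{E_{0,0}},\qquad v_k\le v_j+\sqrt{E_{j,k}}\qquad(0\le j<k). \tag{1}
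$$
(For $k>n$ this is trivial, since $v_k=0$.)

Two points in the same slab or in adjacent slabs satisfy $|x-y|^2\le8$, so $|x-y|^{2+\alpha}\le64$. Iterating (1), and then using Cauchy–Schwarz and Lemma 1, gives
$$
v_k^2\le(k+1)\,(E_{0,0}+E_{0,1}+E_{1,2}+\dots+E_{k-1,k})\le64(k+1)\gamma\qquad(k\ge0). \tag{2}
$$
The mirror-image argument gives the same bound for $v_{-k}^2$. Therefore
$$
\sum_kv_k^2\le64(n^2+3n+1)\,\gamma\le320\,a^2\gamma . \tag{3}
$$
The last inequality follows from $a\ge1$ if $n=1$, and from $a>n-\frac12$ if $n\ge2$.

### Step 2: the lower bound

By symmetry and convexity, $D$ contains the square $|x_1|+|x_2|<1$. The second Dirichlet eigenvalue of $-\Delta$ on this square is $5\pi^2/2<25$. For a unit vector $u$ in the span of the first two Dirichlet eigenfunctions of the square, Jensen's inequality gives $\mathcal E(u)\le\|\nabla u\|_2^\alpha\le25^{\alpha/2}$. By min–max, $\lambda_2\le25^{\alpha/2}$. Thus
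$$
\mathcal E(v)\le25^{\alpha/2}\|v\|_2^2,\qquad\|v\|_2^2=1+c^2\ge1 . \tag{4}
$$

Let $\rho$ be the uniform probability density on $(-\frac14,\frac14)^2$, so that $\|\rho\|_2^2=4$. At each point, at most two of the functions $\rho*(v\mathbf 1_{D_k})$ are nonzero. Hence, by Young's inequality,
$$
\|\rho*v\|_2^2\le2\sum_k\|\rho*(v\mathbf 1_{D_k})\|_2^2\le8\sum_kv_k^2 .
$$

Convolution with $\rho$ has the Fourier multiplier
$$
r(\xi)=\int\rho(x)\cos(x\cdot\xi)\,dx\ \ge\ 1-\frac12\int\rho(x)(x\cdot\xi)^2\,dx=1-\frac{|\xi|^2}{96}.
$$
Since $1-r^2\le2(1-r)$, we get $1-r(\xi)^2\le\min\{1,|\xi|^2/48\}\le(|\xi|^2/48)^{\alpha/2}$. Plancherel's theorem and (4) now give
$$
\|\rho*v\|_2^2\ge\|v\|_2^2-48^{-\alpha/2}\mathcal E(v)\ge1-\Big(\frac{25}{48}\Big)^{\alpha/2}\ge\frac\alpha2\cdot\frac{23}{48},
$$
where the last step is Bernoulli's inequality. Consequently
$$
\sum_kv_k^2\ge\frac{\alpha}{34}. \tag{5}
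$$

By (3) and (5), $\gamma\ge\alpha/(10880\,a^2)$. This proves Theorem 1. ∎

## 4. Supplement: sharp orders and rectangles

For rectangles, [6, Theorem 1.2] states that $c_\alpha\,\omega\le\gamma\le10^6K_\alpha\,\omega$, with the following values.

| | $\omega$ | $c_\alpha$ | $K_\alpha$ |
|---|---|---|---|
| $\alpha<1$ | $b/a^{1+\alpha}$ | $(72\cdot4^\alpha)^{-1}$ | $2/(1-\alpha)$ |
| $\alpha=1$ | $b\log(1+a/b)/a^2$ | $10^{-9}$ | $2$ |
| $\alpha>1$ | $b^{2-\alpha}/a^2$ | $(33\cdot13^{1+\alpha/2}\cdot10^4)^{-1}$ | $\frac1{2-\alpha}+\frac1{\alpha-1}$ |

Theorem 1 contains the lower bound for $\alpha>1$. Dyda and Kulczycki asked whether, for $\alpha\le1$, a lower bound of order $\omega$ holds for all doubly symmetric convex domains. With an unspecified constant, this follows from [5] and [9]. Using (1) for distant slabs gives a direct proof with explicit constants.

**Theorem 2.** *Let $D$ be as in Theorem 1.*

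*(i) If $\alpha=1$, then $\gamma\ge10^{-6}\,\omega$.*

*(ii) If $\alpha<1$, then $\gamma\ge10^{-7}\alpha^3\,\omega$.*

*(iii) If $D$ is the rectangle $(-a,a)\times(-b,b)$, then $\gamma\le200\,K_\alpha\,\omega$ for every $\alpha\in(0,2)$.*

*Proof.* Keep the notation of Section 3 and put $G=64\gamma$. For $x\in D_j$ and $y\in D_k$ with $j<k$, we have $|x-y|^2\le(k-j+1)^2+4\le8(k-j)^2$. So Lemma 1 gives
$$
\sum_{0\le j<k}\frac{E_{j,k}}{(k-j)^{2+\alpha}}\le G. \tag{6}
$$

**(i)** Let $L=\lceil a\rceil$, so that $n\le L\le2a$. Fix an integer $h$ with $1\le h\le L$. Each $k\in\{0,\dots,L\}$ is reached from its remainder modulo $h$ in at most $L/h$ steps of length $h$. Apply (2) to the remainder and (1) to the steps:
$$
v_k^2\le2hG+\frac{2L}h\sum_{j\ge0,\ j\equiv k\ (\mathrm{mod}\ h)}E_{j,j+h}.
$$
There are at most $2L$ values of $k$, and at most $2L/h$ of them lie in each residue class. Hence
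$$
\sum_{k\ge0}v_k^2\le4LhG+\frac{4L^2}{h^2}\sum_{j\ge0}E_{j,j+h}.
$$
Divide by $h$, sum over $1\le h\le L$, and use (6) with $\alpha=1$. This gives
$$
\log(1+a)\sum_{k\ge0}v_k^2\le8L^2G .
$$
The same bound holds for the sum over $k\le0$. By (5), $\log(1+a)\le34\cdot4096\,a^2\gamma$, which proves (i).

**(ii)** Let $N_t$ be the quadratic mean of $v_0,\dots,v_{t-1}$. Take the quadratic mean of (1) over the $t^2$ pairs with $0\le j<t\le k<2t$. By Minkowski's inequality and (6), the quadratic mean of $v_t,\dots,v_{2t-1}$ is at most $N_t+2(2t)^{\alpha/2}\sqrt G$. Hence
$$
N_{2t}\le N_t+2(2t)^{\alpha/2}\sqrt G .
$$
Also $N_1\le\sqrt G$ by (2). Let $T$ be the power of $2$ with $n<T\le2n$, so that $T\le3a$. Summing a geometric series, we find
$$
N_T\le\frac{2T^{\alpha/2}\sqrt G}{1-2^{-\alpha/2}}\le\frac8\alpha\,T^{\alpha/2}\sqrt G .
$$
Thus $\sum_{k\ge0}v_k^2=TN_T^2\le64\,\alpha^{-2}(3a)^{1+\alpha}G$, and likewise for $k\le0$. By (5), $\alpha^3\le34\cdot73728\,a^{1+\alpha}\gamma$, which proves (ii).

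**(iii)** We use product test functions, as is usual for thin domains (see, for example, [5]). Let $\psi\ge0$ be the normalized ground state of the one-dimensional problem on $(-1,1)$, with eigenvalue $\Lambda$. Since $|\xi|\ge|\xi_2|$, the one-dimensional Rayleigh inequality on vertical lines gives $\lambda_1\ge\Lambda$.

Let $g$ be a unit vector in the span of the first two Dirichlet eigenfunctions of $-d^2/dx^2$ on $(-a,a)$, extended by zero. Put $u(x)=g(x_1)\psi(x_2)$. For any function $w$, write $\delta_w(h)=\|w(\cdot+h)-w\|_2^2$. Since $\|g'\|_2\le\pi/a$, we have $\delta_g(t)\le\min\{4,\pi^2t^2/a^2\}$. Expanding the squares gives
$$
\delta_u(h)=\delta_\psi(h_2)+\delta_g(h_1)\int\psi(t+h_2)\psi(t)\,dt
\le\delta_\psi(h_2)+\delta_g(h_1)\mathbf 1_{\{|h_2|<2\}} .
$$
Integrate against $\frac{\mathcal A}2|h|^{-2-\alpha}\,dh$. The left side gives $\mathcal E(u)$. The term $\delta_\psi(h_2)$ gives $\Lambda$, by Plancherel's theorem and the identity $\mathcal A\int(1-\cos\eta h_2)|h|^{-2-\alpha}dh=|\eta|^\alpha$. By min–max,
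$$
\gamma\le\int_{|h_2|<2}\frac{\min\{4,\pi^2h_1^2/a^2\}}{|h|^{2+\alpha}}\,dh
\le\frac{5\pi^3}{(2-\alpha)a^2}+\frac{8\pi^2}{a^2}\int_1^a\frac{dt}{t^{\alpha}}+\frac{32}{a^{1+\alpha}} .
$$
The three terms come from the regions $|h_1|<1$ (where $|h|<\sqrt5$), $1\le|h_1|\le a$, and $|h_1|>a$. In each of the three cases of the table, their sum is at most $200K_\alpha\omega$. ∎

**Remark.** Theorems 1 and 2 improve every constant in [6, Theorem 1.2] except $c_\alpha$ for $\alpha<1$. For that constant the argument of [6] is already short, and we repeat it for completeness.

In the rectangle $(-a,a)\times(-1,1)$, the function $\varphi$ is concave on the middle half of every horizontal and every vertical chord [3, Theorem 1.1]. Hence $\varphi(x)\ge\varphi(0)(1-2|x_1|/a)_+(1-2|x_2|)_+$, and $\|\varphi\|_2=1$ gives $\varphi(0)^2\le9/a$. Lemma 2, applied in both coordinate directions, gives $\varphi\le\varphi(0)$. Finally, $\iint(f(x)-f(y))^2\varphi(x)^2\varphi(y)^2\,dx\,dy=2$ by orthonormality. Lemma 1 then yields
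$$
\gamma\ge\frac{2}{\varphi(0)^2(\operatorname{diam}D)^{2+\alpha}}\ge\frac{2a}{9(\sqrt8\,a)^{2+\alpha}}\ge\frac{1}{72\cdot4^\alpha\,a^{1+\alpha}} .
$$
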